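# Sharp Berry–Esseen bounds in the delta method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinelis and Molzon proved uniform and nonuniform Berry–Esseen bounds of order $n^{1-p/2}$ for smooth functions of the mean of i.i.d. vectors $V_i$, assuming $E\|V\|^p<\infty$. We replace this assumption by necessary and sufficient conditions, and we find the best asymptotic constants. The main tool is an inequality for independent summands in any separable Banach space. It needs no moments of the vectors and has no leave-one-out terms. We also treat vector-valued statistics, with the optimal dimension factor.

## 1. Setting and known results

Let $V,V_1,V_2,\dots$ be i.i.d. centred random vectors in a separable Banach space $B$. Put $\Sigma_n=V_1+\dots+V_n$ and $\bar V=\Sigma_n/n$. Let $L\in B^*$ and $\xi=L(V)$, normalized so that $E\xi^2=1$. Write $v^2=E\|V\|^2$ and $\beta=E|\xi|^3$.

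Fix $M,\epsilon>0$. Let $\mathcal F$ be the class of Borel functions $f:B\to\mathbb R$ with
$$|f(x)-L(x)|\le \tfrac M2\|x\|^2\quad\text{whenever }\|x\|\le\epsilon. \tag{1}$$
With $\Phi,\varphi$ the standard normal distribution function and density, define
$$\mathcal E_n(z)=\sup_{f\in\mathcal F}\big|P(\sqrt n f(\bar V)\le z)-\Phi(z)\big|,\qquad \mathcal E_n=\sup_z\mathcal E_n(z).$$

The main delta-method theorem of Pinelis and Molzon [PM, Theorem 3.8] is as follows. If $B$ has type 2, $2<p\le3$ and $E\|V\|^p<\infty$, then $\mathcal E_n=O(n^{1-p/2})$. Moreover, for fixed $\omega,\theta>0$ and $0<z\le\omega\sqrt n$,
$$\mathcal E_n(z)\le C\Big[nP(\|V\|>cz\sqrt n)+\frac{nP(\|V\|>c\sqrt n)}{z^p}+\frac1{(z\sqrt n)^p}+\frac{e^{-z/\theta}}{n^{p/2-1}}\Big]. \tag{2}$$
In particular, $\mathcal E_n(z)\le Cn^{1-p/2}(1+|z|)^{-p}$ in this range. For Hilbert spaces and smooth $f$, [PM, Corollary 4.3] bounds the upper limit of $\sqrt n$ times the uniform error. That bound is at least
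$$0.639+0.835\,\beta+0.963\,\|f''(0)\|\,v^2, \tag{3}$$
and it requires $E\|V\|^3<\infty$.

To my knowledge these remain the best results stated for the class $\mathcal F$. The closest other work is the following.

* Novak [No] obtained the uniform rate $n^{-1/2}$ for the statistic $\bar Y+c\bar Z^2$ under $E|Y|^3+EZ^2<\infty$. Separate moment conditions for the linear and nonlinear parts also occur in finite-dimensional Edgeworth expansions, under Cramér-type conditions and more smoothness [Ch, BG, BB].
* Gaunt and Sutcliffe [GS] treat the delta method for smooth test functions.
* Bounds for general nonlinear statistics [CS, LSZ, SZ, CYZ] allow arbitrary remainders, but they involve leave-one-out increments of the remainder.

## 2. New results

Write $\rho(Y)=\sup_z|P(Y\le z)-\Phi(z)|$. For $2<p\le3$, Ibragimov [Ib] proved that $\rho(\sqrt nL(\bar V))=O(n^{1-p/2})$ if and only if the following condition holds as $t\to\infty$:

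$(I_p)$  $P(|\xi|>t)=O(t^{-p})$ and, when $p=3$, also $E\xi^3\mathbf 1\{|\xi|\le t\}=O(1)$.

**Theorem 1 (exact moment conditions).** Let $B$ have type 2, and let $2<p\le3$ and $\omega>0$.

(a) For $p<3$, we have $\mathcal E_n=O(n^{1-p/2})$ if and only if $(I_p)$ holds and $P(\|V\|>t)=O(t^{-2p/3})$.

(b) If $(I_3)$ holds and $v<\infty$, then $\mathcal E_n=O(n^{-1/2})$. In a Hilbert space the converse also holds.

(c) Assume $E|\xi|^p<\infty$, and also $v<\infty$ if $p=3$. Let $p/3\le q\le p$. There is a constant $C$ such that
$$\mathcal E_n(z)\le Cn^{1-p/2}(1+|z|)^{-q}\quad\text{for all $n$ and all }|z|\le\omega\sqrt n$$
if and only if $P(\|V\|>t)=O(t^{-(p+q)/2})$.

(d) Inequality (2) holds as soon as $E|\xi|^p+v^2<\infty$.

So for the uniform bound, the moment order of $\|V\|$ drops from $p$ to $2p/3$. For $p<3$ this allows infinite variance. The necessity proofs use only the two functions $L$ and $L+\frac M2\|\cdot\|^2$; other individual functions may need less.

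**Theorem 2 (constants).** Let $B$ be a Hilbert space, and let $\beta,v<\infty$.

(a) For every $n$,
$$\mathcal E_n\le\frac{1.5\,\beta+1.13\,Mv^2}{\sqrt n}+\frac{v^2}{\epsilon^2n}.$$

(b) Let $\mu_3=E\xi^3$, $\nu=\|E\xi V\|$ and $g(z)=v^2+(z^2-1)\nu^2$. Let $h$ be the maximal span of $\xi$, with $h=0$ if $\xi$ is nonlattice. Then
$$\limsup_{n\to\infty}\sqrt n\,\mathcal E_n\le\max_z\varphi(z)\Big[\frac{|\mu_3(1-z^2)|}6+\frac h2+\frac M2g(z)\Big].$$
If $h=0$, the limit exists and equality holds.

(c) In all cases,
$$\limsup_{n\to\infty}\sqrt n\,\mathcal E_n\le\frac{\sqrt{10}+3}{6\sqrt{2\pi}}\,\beta+\frac{Mv^2}{2\sqrt{2\pi}}. \tag{4}$$
Neither constant can be lowered, even if the other is raised.

The right side of (4) is less than $0.410\beta+0.200Mv^2$. For $f\in C^2$, any $M>\|f''(0)\|$ is admissible, so (4) improves (3).

As an example, let $R$ be Pearson's sample correlation for standardized uncorrelated $(Y,Z)$, and let $\sigma^2=EY^2Z^2>0$. By [PM, Appendix C], $R$ is a function of the mean of $V=(Y,Z,Y^2-1,Z^2-1,YZ)$ that satisfies (1) with $(\epsilon,M)=(0.25,1.688)$. Applying Theorem 2(a) to $R/\sigma$ gives
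$$\rho\Big(\frac{\sqrt nR}\sigma\Big)\le\frac{1.5\,E|YZ|^3/\sigma^3+1.91\,v^2/\sigma}{\sqrt n}+\frac{16v^2}n,\qquad v^2=EY^4+EZ^4+\sigma^2.$$
The condition $EY^6+EZ^6<\infty$ of [PM] is not needed. For independent normal $Y,Z$ the bound is $17.2/\sqrt n+112/n$, against $216.6/\sqrt n$ in [PM].

### The general inequality

Let $(\xi_i,X_i)$, $1\le i\le n$, be independent random elements of $\mathbb R\times B$, with $E\xi_i=0$ and $\sum E\xi_i^2=1$. Here $B$ is any separable Banach space, and nothing is assumed about the laws of the $X_i$. Let $\psi:[0,\infty)\to[0,\infty]$ be nondecreasing. Put
$$W=\sum\xi_i,\qquad S=\sum X_i,\qquad\Delta=\psi(\|S\|),$$
$$\kappa(a)=E\min\{1,\psi(a\|S\|)\},\qquad\Lambda(y)=\sum E\min\{|\xi_i/y|^2,|\xi_i/y|^3\}.$$

**Theorem 3.** Let $T$ be a real random variable with $|T-W|\le\Delta$. Below, $C$ is absolute and $C_k$ depends only on $k$.

(a) $\rho(T)\le C\Lambda(1)+8\kappa(3)$.

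(b) For every integer $k\ge9$ and every real $z$, with $y=1+|z|$,
$$|P(T\le z)-\Phi(z)|\le C_k\Lambda(y)+C_k\,\kappa(2k)\,e^{-(1-8/k)z^2/2}+P(\Delta>y/k).$$

(c) Conversely, if $\psi$ is finite and $\kappa(6)\le b\,\kappa(1)$ for some $b\ge1$, then
$$\kappa(1)\le C\sqrt b\,\big[\rho(W)+\rho(W+\Delta)\big]+C\sum E\min\{1,\xi_i^4\}.$$

For quadratic $\psi$, it follows that $\rho(W+\Delta)+\Lambda(1)$ and $E\min(1,\Delta)+\Lambda(1)$ agree up to absolute factors.

**Theorem 4 (vector-valued statistics).** In the same setting, let the $\xi_i$ be centred vectors in $\mathbb R^d$ with $\operatorname{Cov}W=I_d$, and let $|T-W|\le\Delta$. Put $\lambda=\min\{\sum E|\xi_i|^3,(\sum E|\xi_i|^4)^{1/2}\}$. For $Z\sim N(0,I_d)$ and every convex Borel set $A$,
$$|P(T\in A)-P(Z\in A)|\le1650\,\lambda+13\,E\min\{1,d^{1/4}\psi(3\|S\|)\}.$$
The order $d^{1/4}$ is optimal, even for quadratic $\psi$.

For $f:B\to\mathbb R^d$ satisfying (1) on a Hilbert space, the last expectation is at most $4.5\,d^{1/4}Mv^2/\sqrt n+9v^2/(\epsilon^2n)$.

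For comparison, the bound of Shao and Zhang [SZ] contains $d^{1/2}\sum E|\xi_i|^3$ and $E|W|\Delta$, where $|W|$ is typically of order $d^{1/2}$. The bounds of Cai, Yang and Zhang [CYZ] use increments of $T-W$ itself, and (1) gives no regularity for these. The dimension-free first term in Theorem 4 comes from the linear theory [Li, Zh]. What is new is the remainder term.

**Method.** Some block of the sample must carry a fixed share of $\|S\|$. We condition on that block and use the others for anti-concentration. Conditioning on part of a sample is classical for $U$-statistics [CJ], and random partitions are standard in decoupling [PG]. A related two-block argument, for coupling errors of linear sums, appears in [Zh].

## 3. Proof of Theorem 3

For $I\subseteq\{1,\dots,n\}$, put $W_I=\sum_{i\in I}\xi_i$, $\sigma_I^2=EW_I^2$ and
$$\rho_I(t)=\sup_{|x|\ge t}|P(W_I\le x)-\Phi(x/\sigma_I)|,$$
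with $\rho_I=0$ if $\sigma_I=0$.

Bikelis's inequality [Bi] states that $|P(W\le z)-\Phi(z)|\le C\Lambda(1+|z|)$. Applied to $W_I/\sigma_I$, it gives
$$\rho_I(t)\le C\Lambda(\sigma_I+t). \tag{5}$$
The function $\Lambda$ is nonincreasing, and $\Lambda(y/a)\le a^3\Lambda(y)$ for $a\ge1$.

Let $Q=\sum\xi_i^2$. For $u^2\ge2$, the sum $\sum\xi_i^2\mathbf 1\{|\xi_i|\le u\}$ has mean at most $u^2/2$. Chebyshev's inequality gives
$$P(Q>u^2)\le\sum P(|\xi_i|>u)+\frac4{u^4}\sum E\xi_i^4\mathbf 1\{|\xi_i|\le u\}\le4\sum E\min\{1,(\xi_i/u)^4\}\le4\Lambda(u). \tag{6}$$

### Resampling

Fix $k\ge2$. Let $(\tilde X_i)$ be a copy of $(X_i)$, independent of all the pairs $(\xi_i,X_i)$. Put
$$\tilde S=\sum\tilde X_i,\qquad S^I=\sum_{i\in I}\tilde X_i+\sum_{i\notin I}X_i,\qquad D_I=\psi\big((2k-1)\max\{\|S^I\|,\|\tilde S\|\}\big).$$
Both $S^I$ and $\tilde S$ have the law of $S$, and neither involves the original pairs indexed by $I$. Hence
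$$(D_I,W_{I^c})\text{ is independent of }W_I,\qquad E\min(1,D_I)\le2\kappa(2k-1). \tag{7}$$
If the complements of $I_1,\dots,I_k$ partition $\{1,\dots,n\}$, then $S=\sum_lS^{I_l}-(k-1)\tilde S$. Therefore
$$\Delta\le\max_{l\le k}D_{I_l}. \tag{8}$$
We also use the elementary bound
$$|P(T\le z)-P(W\le z)|\le P(|W-z|\le\Delta). \tag{9}$$

### Part (a)

Take $k=2$, and suppose $\sigma_I^2,\sigma_{I^c}^2\ge1/3$. Given $(D_I,W_{I^c})$, the event $|W-z|\le D_I$ places $W_I$ in an interval of length $2D_I$. Its conditional probability is at most $2\min(1,D_I)+2\rho_I(0)$. The same holds for $I^c$. So (7)–(9) give
$$\rho(T)\le\rho(W)+2\rho_I(0)+2\rho_{I^c}(0)+8\kappa(3). \tag{10}$$

If every $E\xi_i^2\le1/3$, such a set $I$ exists: add indices until $\sigma_I^2\ge1/3$. Then (5) proves (a). Otherwise, $\min(x^2,|x|^3)\ge\frac12(x^2-\frac14)$ gives $\Lambda(1)\ge1/24$, and (a) is trivial.

### A tail lemma

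Let $k\ge3$. Colour the indices independently and uniformly with $k$ colours, independently of both samples. Let $I_l$ be the set of indices whose colour is not $l$, and put $I=I_1$.

**Lemma 5.** Let $w>0$ and $t=(1-2/k)w\ge1$, and put $\pi_w=P(Q>w^2/(2k^2))$. Then for all $z$,
$$P(|W-z|\le\Delta,\ |W|>w)\le8k\big[\kappa(2k)\varphi(t)+E\rho_I(t)\big]+\pi_w, \tag{11}$$
$$E[\min(1,\Delta);\,|W|>w]\le4k\,\kappa(2k)/t^2+\pi_w. \tag{12}$$

*Proof.* Condition on both samples. By (8) and the symmetry of the colours, $D_I\ge\Delta$ with conditional probability at least $1/k$.

The conditional mean of $W_I$ is $(1-1/k)W$, and its conditional variance is at most $Q/k$. On the event $G=\{|W|>w,\ Q\le w^2/(2k^2)\}$, it therefore deviates from its mean by more than $w/k$ with conditional probability at most $1/(2k)$.

So on $G$, the event $\{D_I\ge\Delta,\ |W_I|>t\}$ has conditional probability at least $1/(2k)$. Consequently
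$$P(|W-z|\le\Delta,\ G)\le2k\,P(|W-z|\le D_I,\ |W_I|>t),$$
$$E[\min(1,\Delta);G]\le2k\,E[\min(1,D_I);\,|W_I|>t].$$

Now condition on $I$ instead. Inequality (12) follows from (7) and $P(|W_I|>t\mid I)\le t^{-2}$.

For (11), condition also on $(D_I,W_{I^c})$. Then $W_I$ must lie in a union of at most two intervals, contained in $\{|x|>t\}$ and of total length at most $2D_I$. For $|x|\ge t\ge1\ge\sigma>0$, we have $\sigma^{-1}\varphi(x/\sigma)\le\varphi(t)$ and $1-\Phi(t/\sigma)\le\varphi(t)$. The conditional probability is thus at most
$$2\varphi(t)\min(1,D_I)+4\rho_I(t).$$
Take expectations and use (7). ∎

### Part (b)

For $y\le6k$, the claim follows from (a). Let $y>6k$, and put $w=(1-2/k)y$ and $t=(1-2/k)^2y$. If $|W-z|\le\Delta\le y/k$, then $|W|\ge y-1-y/k>w$. By (9) and (11),
$$|P(T\le z)-P(W\le z)|\le P(\Delta>y/k)+8k\big[\kappa(2k)\varphi(t)+E\rho_I(t)\big]+\pi_w. \tag{13}$$
Here $t\ge y/2$, $t^2\ge(1-8/k)z^2$, and $w/(\sqrt2k)\ge y/(2k)\ge3$. So (5) and (6) bound $E\rho_I(t)$ and $\pi_w$ by $C_k\Lambda(y)$. Bikelis's inequality for $W$ completes the proof.

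### Part (c)

For every $z$, we have $P(W\le z<W+\Delta)\le\rho(W)+\rho(W+\Delta)$. Integrating over $z\in[-w,w+1]$ gives
$$E[\min(1,\Delta);\,|W|\le w]\le(2w+1)\big[\rho(W)+\rho(W+\Delta)\big].$$
Take $k=3$ and $w=15\sqrt b$. By (12) and (6),
$$E[\min(1,\Delta);\,|W|>w]\le\tfrac{108}{225}\kappa(1)+4\sum E\min(1,\xi_i^4).$$
Add the two inequalities and solve for $\kappa(1)$. ∎

## 4. Proof of Theorem 1

In this section, constants may depend on everything except $n$, $z$ and $x$. It suffices to treat large $n$.

**Lemma 6.** Let $B$ have type 2.

(i) Suppose $P(\|V\|>t)=O(t^{-r})$, where $4/3<r\le3$. Then $P(\|\Sigma_n\|>x)\le Cnx^{-r}$. This holds for all $x>0$ if $r<2$. If $r\ge2$, it holds for $x\ge cn^{3/4}$, for any fixed $c>0$.

(ii) If $x_n\to\infty$ and $P(\|\Sigma_n\|>x_n)\to0$, then $nP(\|V\|>3x_n)\le CP(\|\Sigma_n\|>x_n)$ for large $n$.

*Proof.* (i) We may assume that $nx^{-r}$ is smaller than a suitable constant. Put $V'=V\mathbf 1\{\|V\|\le x\}$. Since $EV=0$, we have $n\|EV'\|\le Cnx^{1-r}\le x/2$.

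Rosenthal's inequality in type 2 spaces [PM, (3.5)] states that, for independent centred $Y_i$ and $m\ge2$,
$$E\Big\|\sum Y_i\Big\|^m\le C\sum E\|Y_i\|^m+C\Big(\sum E\|Y_i\|^2\Big)^{m/2}.$$
Applying it to the centred truncated vectors gives
$$P(\|\Sigma_n\|>x)\le nP(\|V\|>x)+Cx^{-m}\big[nE\|V'\|^m+(nE\|V'\|^2)^{m/2}\big].$$
For $m>r$, we have $E\|V'\|^m\le Cx^{m-r}$. If $r<2$, take $m=2$. If $r\ge2$, take $m=36$ and use $E\|V'\|^2\le Cx^{1/2}$ and $n\le Cx^{4/3}$. The last term is then at most $C(nx^{-3/2})^{18}\le Cx^{-3}\le Cnx^{-r}$.

(ii) Let $(\tilde V_i)$ be an independent copy of $(V_i)$. Lévy's inequality [LT, Proposition 2.3] gives
$$P\big(\max_{i\le n}\|V_i-\tilde V_i\|>2x\big)\le4P(\|\Sigma_n\|>x).$$
For large $x$, the left side is at least $1-\exp(-\frac n2P(\|V\|>3x))$. ∎

We apply Theorem 3 with $X_i=V_i/n$, $\xi_i=L(V_i)/\sqrt n$ and $T=\sqrt nf(\bar V)$. Put $\psi_0(s)=\frac M2\sqrt n\,s^2$. Let $\psi=\psi_0$ on $[0,\epsilon]$ and $\psi=\infty$ on $(\epsilon,\infty)$.

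For large $n$, we have $\min(1,\psi)=\min(1,\psi_0)$. So for either function and $a\ge1$,
$$\kappa(a)\le a^2\kappa_n,\qquad\text{where }\kappa_n:=\kappa(1)=E\min\{1,\tfrac M2n^{-3/2}\|\Sigma_n\|^2\}.$$
For $|z|\le\omega\sqrt n$ and $y=1+|z|$, we also have
$$\{\Delta>y/9\}\subseteq\{\|\Sigma_n\|>cn^{3/4}y^{1/2}\}. \tag{14}$$

**Sufficiency in (a) and (b).** If $v<\infty$, type 2 gives $\kappa_n\le Cn^{-1/2}$. Under the tail condition in (a), Lemma 6(i) with $r=2p/3<2$ gives
$$\kappa_n\le C\int_0^1n\,(n^{3/4}u^{1/2})^{-r}\,du\le Cn^{1-p/2}.$$
Now use (10) with $|I|=\lfloor n/2\rfloor$, and apply Ibragimov's theorem to the three linear terms.

**Necessity in (a) and (b).** Suppose $\mathcal E_n=O(n^{1-p/2})$. Taking $f=L$ gives $(I_p)$, and hence $\sum E\min(1,\xi_i^4)=O(n^{1-p/2})$. Next take $f=L+\frac M2\|\cdot\|^2$. Theorem 3(c), with $\psi_0$ and $b=36$, gives $\kappa_n=O(n^{1-p/2})$.

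Since $\kappa_n\ge P(\|\Sigma_n\|>\sqrt{2/M}\,n^{3/4})$, Lemma 6(ii) yields $P(\|V\|>Cn^{3/4})=O(n^{-p/2})$. This proves (a).

Now let $p=3$ and let $B$ be a Hilbert space with orthonormal basis $(e_j)$. We have shown that
$$E\min\{\sqrt n,\tfrac M2\|\Sigma_n\|^2/n\}\le C.$$
Thus each sequence $\langle\Sigma_n,e_j\rangle/\sqrt n$ is bounded in probability. By the classical converse to the central limit theorem [LT, §10.1], each $\langle V,e_j\rangle$ has finite variance. The finite-dimensional central limit theorem and Fatou's lemma give $\frac M2\sum_{j\le m}E\langle V,e_j\rangle^2\le C$ for all $m$. So $v<\infty$.

**Part (c).** Put $r=(p+q)/2\in[2p/3,p]$, and assume the tail condition. As above, $\kappa_n=O(n^{1-p/2})$. Also $\Lambda(y)\le Cn^{1-p/2}y^{-p}$. By (14) and Lemma 6(i),
$$P(\Delta>y/9)\le Cn^{1-3r/4}y^{-r/2}=Cn^{1-p/2}y^{-q}\,(y/\sqrt n)^{(3q-p)/4}.$$
The last factor is bounded, so Theorem 3(b) with $k=9$ gives the claimed bound.

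Conversely, assume the bound. Take $z=\omega\sqrt n$ and $\Delta_0=\psi_0(\|\bar V\|)$. Then
$$\begin{aligned}P(\Delta_0>2z)&\le P(W+\Delta_0>z)+P(W\le-z)\\&\le2\Phi(-z)+\mathcal E_n(z)+\mathcal E_n(-z)=O(n^{1-r}).\end{aligned}$$
The left side equals $P(\|\Sigma_n\|>2\sqrt{\omega/M}\,n)$. Lemma 6(ii) gives $P(\|V\|>t)=O(t^{-r})$.

**Part (d).** Bounded $z$ are covered by Theorem 3(a). For large $z$, use (13) with $k=9$. The term $\kappa(18)\varphi(t)$ is at most $Cn^{-1/2}e^{-z/\theta}$. We check that the other terms are bounded by the right side of (2).

1. The Fuk–Nagaev bound in [PM, proof of Lemma 5.3] needs only $v<\infty$. It reads
$$P(\|\Sigma_n\|>x)\le nP(\|V\|>x/(2p))+C(nv^2/x^2)^p.$$
With (14) and $z\le\omega\sqrt n$, it gives $P(\Delta>y/9)\le nP(\|V\|>cz\sqrt n)+C(z\sqrt n)^{-p}$.

2. Put $m=p/(p-2)$ and $s^2=w^2/(4k^2m)$. The variables $\xi_i^2\mathbf 1\{|\xi_i|\le s\}$ are at most $s^2$, and their second moments sum to at most $s^4\Lambda(s)$. Bennett's inequality gives
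$$\pi_w\le nP(|\xi|>s\sqrt n)+(e\Lambda(s)/m)^m\le nP(|\xi|>cz\sqrt n)+C(z\sqrt n)^{-p}.$$

3. For the normalized sum of $j$ copies of $\xi$ and any fixed $\theta'>0$, the normal approximation error at $x\ne0$ is at most
$$C\big[j^{1-p/2}e^{-|x|/\theta'}+jP(|\xi|>c|x|\sqrt j)+|x|^{-p}jP(|\xi|>\sqrt j)\big].$$
This is [Pi, Corollary 1.3], in the form used in [PM, §5.2]. With $\theta'=\theta/2$, it handles $|P(W\le z)-\Phi(z)|$, and also $\rho_I(t)$ when $|I|\ge n/2$. Finally, $P(|I|<n/2)\le e^{-cn}\le C(z\sqrt n)^{-p}$.

Since $|\xi|\le\|L\|\|V\|$, inequality (2) follows. ∎

## 5. Proof of Theorem 2

Put $U=\sqrt n\,\bar V$, $W=L(U)$ and $T_b=W+b\|U\|^2/\sqrt n$. Both $T_{\pm M/2}$ arise from members of $\mathcal F$. By Chebyshev's inequality, every $f\in\mathcal F$ satisfies
$$P(T_{M/2}\le z)-\frac{v^2}{\epsilon^2n}\le P(\sqrt nf(\bar V)\le z)\le P(T_{-M/2}\le z)+\frac{v^2}{\epsilon^2n}. \tag{15}$$

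### Part (a)

We use the i.i.d. Berry–Esseen inequality with constant $0.4748$ [Sh]. Put
$$\delta=0.4748\,\beta/\sqrt n,\qquad\Delta=\tfrac M2\sqrt n\|\bar V\|^2,\qquad K=E\Delta=\frac{Mv^2}{2\sqrt n}.$$
We may assume $1.5/\sqrt n+2.26K\le1$, so $n\ge3$.

Split the sample into blocks of sizes $t_1n=\lfloor n/2\rfloor$ and $t_2n=\lceil n/2\rceil$, with means $\bar V_1,\bar V_2$. Let $\Delta_j=\frac M2\sqrt n\|\bar V_j\|^2$. By convexity $\Delta\le\max(\Delta_1,\Delta_2)$, and $E\Delta_j=K/t_j$. With $a=2\sqrt{2\pi}\,\delta$,
$$P(W\le z+\Delta)\le P(W\le z+a)+\sum_{j=1}^2P(z+a<W\le z+\Delta_j).$$

The first term is at most $\Phi(z)+3\delta$. Given block $j$, the $j$th event is empty unless $\Delta_j>a$. In that case, the Berry–Esseen inequality for the other block bounds its probability by
$$\frac{\Delta_j-a}{\sqrt{2\pi(1-t_j)}}+\frac{2\delta}{\sqrt{1-t_j}}=\frac{\Delta_j}{\sqrt{2\pi(1-t_j)}}.$$
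So the sum is at most
$$\frac K{\sqrt{2\pi}}\,\frac{\sqrt{t_1}+\sqrt{t_2}}{t_1t_2}\le\frac{4K}{\sqrt\pi}\Big(1+\frac1{n^2-1}\Big)\le2.26K+\frac{\sqrt n-1.5}{(n^2-1)\sqrt n}\le2.26K+\frac1{16\sqrt n}.$$
The last step uses $\sqrt n-1.5\le n/6$ and $n\ge3$.

Since $\beta\ge1$ and $3\cdot0.4748+1/16<1.5$, we get
$$P(W\le z+\Delta)\le\Phi(z)+1.5\beta/\sqrt n+2.26K.$$
The matching lower bound for $P(W\le z-\Delta)$ is obtained in the same way, using the intervals $(z-\Delta_j,z-a]$. Now apply (15).

### Part (b)

Let $F_n$ be the distribution function of $W$, and put
$$H_n(x)=\Phi(x)+\frac{\mu_3}{6\sqrt n}(1-x^2)\varphi(x).$$
Esseen's expansion [E1] gives, uniformly in $x$,
$$|F_n(x)-H_n(x)|\le\frac{h\varphi(x)}{2\sqrt n}+o(n^{-1/2}). \tag{16}$$
In the lattice case it also gives $F_n-H_n=h\varphi/(2\sqrt n)+o(n^{-1/2})$ at the lattice points of $W$.

We claim that for each real $b$, uniformly in $z$,
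$$\Big|P(T_b\le z)-H_n(z)+\frac{b\,\varphi(z)g(z)}{\sqrt n}\Big|\le\frac{h\varphi(z)}{2\sqrt n}+o(n^{-1/2}). \tag{17}$$
Since $\nu\le v$, we have $g\ge0$. So (17) with $b=\pm M/2$, together with (15), proves (b), including the equality for $h=0$.

*Step 1: a remainder that ignores a small block.* Fix $\tau\in(0,1/4)$, and put $\ell=\lceil\tau n\rceil$ and $\tau_n=\ell/n$. Write $U=U'+U''$, where $U''$ collects the last $\ell$ summands. Let $Y=a_0+a_1\|U'\|^2$ with fixed $a_0,a_1$, and put $\zeta=(z-L(U'))/\sqrt{\tau_n}$. Then
$$P(W+Y/\sqrt n\le z)=EF_\ell(\zeta-Y/\sqrt\ell).$$

By the central limit theorem in Hilbert space, $U'$ converges in law to a centred Gaussian vector $G'$ with covariance $(1-\tau)\operatorname{Cov}V$. Also $E\|U'\|^2\to E\|G'\|^2$, so $Y$ is uniformly integrable.

The first-order Taylor remainder of $H_\ell$ at $\zeta$ is at most $C\min(|Y|/\sqrt\ell,\,Y^2/\ell)$. By uniform integrability, its mean is $o(n^{-1/2})$. Moreover $H_\ell'=\varphi+O(\ell^{-1/2})$, and $\varphi$ is Lipschitz. So (16) gives, uniformly in $z$,
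$$\Big|P(W+Y/\sqrt n\le z)-EH_\ell(\zeta)+\frac{EY\varphi(\zeta)}{\sqrt\ell}\Big|\le\frac{hE\varphi(\zeta)}{2\sqrt\ell}+o(n^{-1/2}). \tag{18}$$

We evaluate the three expectations. The function $z\mapsto EH_\ell(\zeta)$ has Fourier–Stieltjes transform
$$Ee^{isL(U')}\,e^{-\tau_ns^2/2}\Big(1+\frac{\tau_n\mu_3(is)^3}{6\sqrt n}\Big).$$
For fixed $s$,
$$Ee^{isL(U')}=e^{-(1-\tau_n)s^2/2}\Big(1+\frac{(1-\tau_n)\mu_3(is)^3}{6\sqrt n}\Big)+o(n^{-1/2}).$$
For all $s$, telescoping the product gives $|Ee^{isL(U')}-e^{-(1-\tau_n)s^2/2}|\le C|s|^3/\sqrt n$. Hence the transform differs from that of $H_n$ by $o(n^{-1/2})$ pointwise, and by at most $Cn^{-1/2}|s|^3e^{-\tau s^2/2}$ everywhere. Fourier inversion and dominated convergence give $EH_\ell(\zeta)=H_n(z)+o(n^{-1/2})$ uniformly in $z$.

By Skorokhod's representation we may take $U'\to G'$ almost surely and in $L^2$. Let $Z=L(G')+\sqrt\tau N$, with $N$ an independent standard normal variable. Then $Z$ is standard normal. For $j=0,1$, uniformly in $z$,
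$$\tau_n^{-1/2}E\|U'\|^{2j}\varphi(\zeta)\to\tau^{-1/2}E\|G'\|^{2j}\varphi\Big(\frac{z-L(G')}{\sqrt\tau}\Big)=\varphi(z)\,E\big[\|G'\|^{2j}\mid Z=z\big].$$
The vector $G'-(1-\tau)Z\,E(\xi V)$ is centred and independent of $Z$. So for $j=1$ the conditional expectation is
$$g_\tau(z)=(1-\tau)v^2+(1-\tau)^2(z^2-1)\nu^2.$$
Thus (18) becomes
$$\Big|P(W+Y/\sqrt n\le z)-H_n(z)+\frac{\varphi(z)(a_0+a_1g_\tau(z))}{\sqrt n}\Big|\le\frac{h\varphi(z)}{2\sqrt n}+o(n^{-1/2}). \tag{19}$$

*Step 2: restoring the small block.* Fix $\eta\in(0,1)$ and put
$$Y_\pm=b\|U'\|^2\pm2|b|\eta(1+\|U'\|^2).$$
If $\|U''\|\le\eta$, then $Y_-\le b\|U\|^2\le Y_+$.

For large $n$, split $U'=U_1+U_2$ into sums of at least $n/3$ terms each. In this step, constants do not depend on $\tau$ or $\eta$. The quantities $|Y_\pm|$ and $|b|\|U\|^2$ are at most $\max(R_1,R_2)$, where $R_j=C(1+\|U_j\|^2+\|U''\|^2)$. Therefore
$$\mathbf 1\{W+Y_+/\sqrt n\le z\}\le\mathbf 1\{T_b\le z\}\le\mathbf 1\{W+Y_-/\sqrt n\le z\}$$
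outside the event $\mathcal N=\{\|U''\|>\eta,\ |W-z|\le\max_jR_j/\sqrt n\}$.

For each $j$, condition on $(U_j,U'')$ and apply the Berry–Esseen inequality to the remaining block. Since $U_j$ and $U''$ are independent and $E\|U''\|^2=\tau_nv^2$, this gives
$$P(\mathcal N)\le\frac C{\sqrt n}\sum_{j=1}^2E\big[1+R_j;\,\|U''\|>\eta\big]\le\frac{C\tau_n}{\eta^2\sqrt n}.$$
Apply (19) to $Y_\pm$. Let $n\to\infty$, then $\tau\to0$, then $\eta\to0$. Since $\varphi g_\tau\to\varphi g$ uniformly and $\varphi g$ is bounded, we obtain (17).

### Part (c)

We have $|1-z^2|\varphi(z)\le\varphi(0)$ and $z^2\varphi(z)\le\varphi(0)$. The second inequality gives $\varphi(z)g(z)\le\varphi(0)v^2$. Esseen's moment inequality [E2] states that
$$|\mu_3|+3h\le(\sqrt{10}+3)\beta,$$
with equality for a certain two-point law with $\mu_3>0$. So (4) follows from (b).

For sharpness, let $\xi$ have that two-point law. Fix any $M,v>0$ and $0<\alpha<v^2$. Give $\mathbb R\times\mathbb R^m$ the norm $\|(x,y)\|^2=\alpha x^2+|y|^2$. Let $V=(\xi,G)$, where $G\sim N(0,(v^2-\alpha)I_m/m)$ is independent of $\xi$. Take $f(x,y)=x-\frac M2|y|^2$.

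Then $\sqrt nf(\bar V)=W-A/\sqrt n$, where $A$ has the law of $\frac M2|G|^2$ and is independent of $W$. Fix $0<a<\frac M2(v^2-\alpha)$. Choose lattice points $x_n\to0$ of $W$, and put $z_n=x_n-a/\sqrt n$. By the Berry–Esseen inequality,
$$P(W-A/\sqrt n\le z_n)\ge F_n(x_n)-C(1+a)P(A<a)/\sqrt n.$$
Esseen's expansion at $x_n$ now gives
$$\liminf_n\sqrt n\,\mathcal E_n\ge\frac{\sqrt{10}+3}{6\sqrt{2\pi}}\beta+\frac a{\sqrt{2\pi}}-C(1+a)P(A<a).$$
The last term tends to zero as $m\to\infty$, and $a$ can be taken arbitrarily close to $Mv^2/2$. So (4) is approached for every value of $Mv^2$. Letting $Mv^2$ tend to $0$ or to $\infty$ shows that each constant is optimal. ∎

## 6. Proof of Theorem 4

We use two known facts.

* **Linear bound.** For convex Borel $A$, we have $|P(W\in A)-P(Z\in A)|\le50\lambda$ [Zh, Theorems 1.1 and 1.2]. A dimension-free third-moment bound appeared earlier in [Li]. Both papers are preprints. Using Raič's published bound [Ra] instead, the proof below replaces $1650\lambda$ by $33(42d^{1/4}+16)\sum E|\xi_i|^3$.
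* **Gaussian shells.** For convex $A$, the shell $N_t=\{x:\operatorname{dist}(x,\partial A)\le t\}$ is a difference of two nested convex sets, and $P(Z\in N_t)\le1.6\,d^{1/4}t$ [Ra, Proposition 1.1 and Theorem 1.2].

We may assume $\lambda\le1/3$. We first split the covariance, as in [Zh, §2]. For independent random signs $s_i$,
$$E\Big\|\sum s_i\operatorname{Cov}\xi_i\Big\|_{HS}^2\le\sum(E|\xi_i|^2)^2\le\min\Big\{\Big(\sum E|\xi_i|^3\Big)^{4/3},\ \sum E|\xi_i|^4\Big\}<\frac14.$$
So there is a set $I$ for which both $\operatorname{Cov}W_I$ and $\operatorname{Cov}W_{I^c}$ are at least $I_d/4$.

After standardizing, the linear bound shows that each of these two sums is within $400\lambda$ of its matching Gaussian vector on convex sets. That Gaussian vector has the law of $Z/2$ plus an independent vector. Hence, for $J\in\{I,I^c\}$ and all $x,t$,
$$P(W_J+x\in N_t)\le800\lambda+3.2\min(1,d^{1/4}t).$$

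If exactly one of $T$ and $W$ lies in $A$, then $W\in N_\Delta$. Use (8) with $k=2$, and condition on $(D_J,W_{J^c})$. This gives
$$P(W\in N_\Delta)\le\sum_{J\in\{I,I^c\}}P(W\in N_{D_J})\le1600\lambda+12.8\,E\min\{1,d^{1/4}\psi(3\|S\|)\}.$$
Adding $50\lambda$ proves the inequality.

For optimality, take a closed convex set $A$ with Gaussian perimeter at least $cd^{1/4}$; such sets exist by Nazarov [Na]. Let $\xi_i\sim N(0,I_d/n)$ and $X_i\sim N(0,1/n)$ all be independent, and let $\psi(s)=as^2$. If $\operatorname{dist}(W,A)\le\Delta$, let $T$ be the point of $A$ nearest to $W$. Otherwise let $T=W$.

The law of $T$ does not depend on $n$, and $\lambda\to0$ as $n\to\infty$. By Fatou's lemma,
$$\liminf_{a\to0}a^{-1}\big[P(T\in A)-P(Z\in A)\big]\ge cd^{1/4},$$
whereas $E\psi(3|S|)=9a$. ∎
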